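\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\begin{document}

\title{Rough Paths on Manifolds:\\ a Representation Theorem at the Optimal Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A rule that sends the Lip-$\gamma$ maps on a manifold to $p$-rough paths, and that respects affine maps and products, comes from a unique rough path on the manifold. We prove this for $\gamma>p-1$, with no continuity assumption, on all finite dimensional manifolds and on a wide class of Banach manifolds. The correspondence fails for $\gamma\le p-1$. We also solve rough differential equations, uniquely and globally, on manifolds of this regularity.
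\end{abstract}

\section{Introduction}

A rough path is useful because it integrates one forms and drives equations such as
\begin{equation}\label{rde}
dy_t=g(x_t,y_t)\,dx_t .
\end{equation}
When $x$ lives on a manifold there are no increments from which to build iterated integrals, and it is natural to take this behaviour as the definition.

Cass, Litterer and Lyons \cite{CLL} did so on finite dimensional manifolds with a uniform Lip-$\gamma$ atlas, where $\gamma>p$. For them a $p$-rough path is a functional that takes Banach space valued one forms to classical $p$-rough paths. It obeys two axioms: a chain rule for Lipschitz maps and forms, and a $p$-variation bound that is uniform in the form. Their main theorem, which they liken to the Riesz representation theorem, says that on compactly supported forms such a functional is integration along finitely many classical rough paths in charts. From it they deduce that (\ref{rde}) has a solution when $g$ is Lip-$\gamma$. They close by asking for a theory in infinite dimensions, and remark on how hard it is to prove that the support is compact.

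Later work has mostly built locality into the definition. Cass, Driver and Litterer \cite{CDL} treat smooth submanifolds of Euclidean space for $p<3$, and Driver and Semko \cite{DS} develop controlled paths on manifolds. Boutaib and Lyons \cite{BL} define rough paths chart by chart on locally Lipschitz manifolds, again with $\gamma>p$. The same is done for smooth manifolds in \cite{CDLF}. Bailleul \cite{Ba} works on Banach manifolds, where he defines a rough path as the solution of an equation with $C^{\lfloor p\rfloor+1}$ vector fields. Global solutions on smooth manifolds are studied by Driver \cite{Dr}. We know of no later strengthening of the representation theorem itself.

We prove that theorem under weaker hypotheses in four respects (Theorem \ref{main}).
\begin{enumerate}
\item The manifold need only be Lip-$\gamma$ with $\gamma>p-1$ and $\gamma\ge1$. This gains a full derivative, and it is optimal for every $p\geq2$ (Theorem \ref{sharp}).
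\item The chain rule is assumed only for affine maps and for multiplication by a scalar. The full chain rule is a consequence.
\item The uniform bound is not assumed, and no uniform atlas is needed. For functionals defined only on compactly supported maps, as in \cite{CLL}, a weak form of the bound is kept in order to prevent escape to infinity (Corollary \ref{compact}).
\item The manifold may be infinite dimensional. Separable Hilbert manifolds are covered. So are spaces of continuous paths and loops, whose model spaces have no differentiable bump functions.
\end{enumerate}
We then show that (\ref{rde}) has exactly one global solution on Banach manifolds of class Lip-$\gamma$, $\gamma>\max(1,p-1)$. The coefficient $g$ needs more than $p$ derivatives only in the variable $y$ (Theorem \ref{rdethm} and Example \ref{mixed}).

Several ingredients come from elsewhere. The pushforward by maps of regularity $\gamma>p-1$ is in substance the lift of a controlled path, due to Gubinelli \cite{Gu} and developed for all $p$ in \cite{CDLF}. We include a proof in the form we need. To locate the path we divide by a function with a single zero, as one does in showing that characters of algebras of smooth functions are point evaluations \cite{AdR,KMS}. Our counterexample is related to Davie's example of non-existence for $C^{p-1}$ vector fields when $1<p<3$, $p\ne2$ \cite{Da}. The step that replaces the continuity axiom is Lemma \ref{conv}: a functional that accepts all Banach space valued maps is forced to respect bounded pointwise limits.

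\section{Background: rough paths on Banach spaces}

Banach spaces are real and tensor powers carry the projective norm. We fix $p\ge1$ and put $\kappa=\lfloor p\rfloor$. A \emph{rough path} $X$ in a Banach space is a geometric $p$-rough path together with a starting point. Thus it is a $p$-variation limit of signatures $S(x)$ of continuous paths of bounded variation. We write $X^j_{s,t}$ for its levels and $x_t=x_0+X^1_{0,t}$ for its \emph{trace}. By Chen's identity, two rough paths that agree near every time are equal.

Given $\gamma>0$, let $k$ be the integer with $k<\gamma\le k+1$. A map on an open ball is Lip-$\gamma$ if it has bounded Fr\'echet derivatives of orders $0,\dots,k$ and the last of them is H\"older of exponent $\gamma-k$. For $\gamma\ge1$, compositions of locally Lip-$\gamma$ maps are locally Lip-$\gamma$, with bounds that depend only on local bounds for the factors.

We use four standard facts; see \cite[Chapter 3]{LQ} and \cite[Chapters 3--5]{LCL}.

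\begin{description}
\item[(R1)] A rough path controlled by $\omega$ extends uniquely to all levels, with $|X^j_{s,t}|\le C_j\omega(s,t)^{j/p}$. If $X_n\to X$, then along a subsequence there are a common control $\omega$ and numbers $\varepsilon_n\to0$ such that $|X_n^j-X^j|\le C_j\varepsilon_n\omega^{j/p}$ for every $j$.
\item[(R2)] Let $\Xi$ be an almost rough path. This means that $|\Xi^j|\le C\omega^{j/p}$ for $j\le\kappa$, and that $|\Xi_{s,u}\otimes\Xi_{u,t}-\Xi_{s,t}|\le C\omega(s,t)^\theta$ for some $\theta>1$. Then there is exactly one multiplicative functional within $O(\omega^\theta)$ of $\Xi$, and it has finite $p$-variation. If $\Xi_n$ satisfy the same bounds and $|\Xi_n^j-\Xi^j|\le\varepsilon_n\omega^{j/p}$ with $\varepsilon_n\to0$, then the associated functionals converge in $p$-variation.
\item[(R3)] If $a$ is a locally Lip-$\gamma'$ one form with $\gamma'>p-1$, then $x\mapsto S(\int a(x)dx)$ extends continuously to rough paths whose trace lies in the domain of $a$. The extension is written $\int a\,dX$.
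\item[(R4)] Let $\beta>p$, and let $F:B(v_0,\delta)\times B(y_0,\delta)\to L(V,E)$ have Lip-$\beta$ norm at most $C$. There is $\varepsilon>0$, depending only on $p,\beta,\delta,C$, with the following property. For each rough path $X$ in $V$ from $v_0$ of $p$-variation less than $\varepsilon$, there is exactly one rough path $Y$ in the domain of $F$ that starts at $(v_0,y_0)$, projects to $X$, and satisfies $Y=\int(dv,F(v,y)dv)\,dY$. It depends continuously on $X$, and it lifts the classical solution when $X$ has bounded variation.
\end{description}

The last statement is the universal limit theorem \cite[Theorem 5.3]{LCL}, with $v$ added to the state as in \cite[Section 5]{CLL}. It is usually stated for globally defined fields. The same proof gives the local form, because for small $\varepsilon$ the Picard iterates stay in the domain.

Defining the image of $X$ under a map $F$ as $\int dF\,dX$ requires $\gamma>p$. One can do better, because the first level of the image is known exactly.

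\begin{proposition}\label{push}
Let $\gamma>\max(1,p-1)$, and let $F:O\to W$ be locally Lip-$\gamma$ on an open subset $O$ of a Banach space. Then $S(x)\mapsto S(F\circ x)$ has a unique continuous extension $F_*$ from rough paths with trace in $O$ to rough paths in $W$. Moreover:
\begin{enumerate}
\item $F_*X$ has trace $F\circ x$, and $F_*$ commutes with restriction to subintervals;
\item $(G\circ F)_*=G_*F_*$;
\item $F_*X$ depends only on the derivatives of $F$ of order at most $k$ along the trace of $X$.
\end{enumerate}
\end{proposition}

\begin{proof}
By cutting the time interval into finitely many pieces we may assume that the trace lies in a ball on which $F$ is Lip-$\gamma$. Let $\omega$ control $X$.

For a polynomial $P$ of degree at most $k$ put $|P|_{a,r}=\sum_{j=1}^k|D^jP(a)|r^j$. If $x$ has bounded variation and $X=S(x)$, then $P(x_u)-P(x_s)=\sum_{j=1}^kD^jP(x_s)X^j_{s,u}$. The shuffle formula therefore gives
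\begin{multline*}
\int_{s<u_1<\dots<u_n<t}dP_1(x_{u_1})\otimes\dots\otimes dP_n(x_{u_n})\\
=\sum_{j_1,\dots,j_n=1}^k\big(D^{j_1}P_1(x_s)\otimes\dots\otimes D^{j_n}P_n(x_s)\big)\sum_\sigma\sigma X^{j_1+\dots+j_n}_{s,t},
\end{multline*}
where $\sigma$ runs over a set of permutations determined by $j_1,\dots,j_n$. By (R1) the right side makes sense for every rough path and is continuous in $X$. Its norm is at most $C\prod_i|P_i|_{x_s,r}$ whenever $\omega(s,t)\le r^p$. Call it $P[X]^n_{s,t}$ when every $P_i$ equals $P$. By continuity $P[X]$ is multiplicative. By multilinearity,
\begin{equation}\label{multi}
|P[X]^n_{s,t}-Q[X]^n_{s,t}|\le C|P-Q|_{x_s,r}\big(|P|_{x_s,r}+|Q|_{x_s,r}\big)^{n-1}.
\end{equation}

Let $P_s$ be the Taylor polynomial of $F$ at $x_s$ of degree $k$, and define
\[
\Xi^1_{s,t}=F(x_t)-F(x_s),\qquad \Xi^n_{s,t}=P_s[X]^n_{s,t}\quad(2\le n\le\kappa).
\]
Fix $s\le u\le t$ and put $r=\omega(s,t)^{1/p}$. Taylor's formula gives $|P_s|_{x_u,r}\le Cr$ and $|P_s-P_u|_{x_u,r}\le Cr^\gamma$. It also gives $|\Xi^1-P_s[X]^1|\le Cr^\gamma$ on $[s,u]$ and on $[u,t]$. With (\ref{multi}) we find that on both intervals
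\[
|\Xi^n|\le Cr^n,\qquad|\Xi^n-P_s[X]^n|\le Cr^{\gamma+n-1}\qquad(1\le n\le\kappa).
\]
Since $P_s[X]$ is multiplicative, the defect $\Xi_{s,u}\otimes\Xi_{u,t}-\Xi_{s,t}$ is $O(r^{\gamma+n-1})$ at each level $n\ge2$. At level one it vanishes. So $\Xi$ is an almost rough path with $\theta=(\gamma+1)/p>1$. Let $F_*X$ be the functional given by (R2), started at $F(x_0)$. Properties 1 and 3 hold by construction.

Suppose $x$ has bounded variation, with length $L$ on $[s,t]$. Then $(F-P_s)\circ x$ has length $O(L^\gamma)$ there, so $S(F\circ x)_{s,t}-\Xi_{s,t}=O(L^{\gamma+1})$. Uniqueness in (R2), with $\omega$ a multiple of $L^p$, gives $F_*S(x)=S(F\circ x)$.

If $X_n\to X$, then by (R1) the corresponding $\Xi_n$ satisfy the convergence hypothesis of (R2) along a subsequence. At levels above one this uses the uniform continuity of $DF,\dots,D^kF$. At level one it uses the uniform continuity of $DF$ and the formula $\Xi^1_{s,t}=\int_0^1DF(x_s+\tau X^1_{s,t})X^1_{s,t}\,d\tau$. Hence $F_*$ is continuous, and $F_*X$ is geometric. Uniqueness and property 2 follow by density.
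\end{proof}

\begin{remark}
If $\gamma=1$ and $p<2$, a rough path is just its trace and we put $F_*X=F\circ x$. This is again geometric. For $p=1$ that is clear. For $1<p<2$ a path is geometric exactly when $\sum|x_{t_{i+1}}-x_{t_i}|^p$ tends to zero with the mesh, and locally Lipschitz maps preserve this. (This is Wiener's criterion \cite[Chapter 5]{FV}, whose proof by piecewise linear interpolation is valid in any Banach space.) So $F_*$ is defined, with properties 1--3, whenever $\gamma\ge1$ and $\gamma>p-1$. Smooth maps can be pushed forward for every $p$.
\end{remark}

\section{Lip-$\gamma$ manifolds}

Let $\gamma\ge1$. A \emph{Lip-$\gamma$ manifold} is a metrisable Banach manifold whose transition maps are locally Lip-$\gamma$. A \emph{test map} on it is a locally Lip-$\gamma$ map into any Banach space. A sequence of test maps is \emph{locally bounded} if each point lies in a coordinate ball on which their Lip-$\gamma$ norms are bounded. The manifolds of \cite{CLL} are the finite dimensional ones equipped with an atlas that has uniform constants; we call them \emph{uniform}.

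A functional on test maps can only locate a path if there are enough test maps. In \cite{CLL} this is arranged by requiring the charts to be globally defined. The following condition plays that role here. Recall that a separable Banach space has the \emph{bounded approximation property} if its identity is the strong limit of a bounded sequence of finite rank operators.

\begin{definition}\label{adm}
A separable Lip-$\gamma$ manifold $M$ is \emph{admissible} if
\begin{enumerate}
\item there is an injective test map on $M$;
\item for each $x\in M$ there are an open subset $O$ of a separable Banach space with the bounded approximation property, and locally Lip-$\gamma$ maps $\Phi:M\to O$ and $\rho:O\to M$, such that $\rho\circ\Phi$ is the identity near $x$.
\end{enumerate}
\end{definition}

\begin{lemma}
Let $E$ be separable with the bounded approximation property. The following are admissible:
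\begin{enumerate}
\item every separable Lip-$\gamma$ manifold modelled on $E$, if $E$ carries a non-zero locally Lip-$\gamma$ function with bounded support;
\item every Lip-$\gamma$ manifold that is a locally Lip-$\gamma$ retract of an open subset of $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
The second case is immediate. In the first, take a chart $\phi$ centred at $x$ whose image is a ball $O$ about $0$. By hypothesis there is a test map $b:M\to[0,1]$ that equals one near $x$ and has closed support in the domain of $\phi$. Then $\Phi=b\phi$ and $\rho=\phi^{-1}$ satisfy condition 2. Choose countably many such pairs $(b_j,\phi_j)$ so that the interiors of the sets $\{b_j=1\}$ cover $M$. The functions $c_j=b_j\prod_{i<j}(1-b_i)$ form a locally finite partition of unity, and $(c_j,c_j\phi_j)_j$ is an injective test map into $c_0(\R\times E)$.
\end{proof}

\begin{example}
The first case includes all separable manifolds modelled on $\R^d$, $\ell^2$ or $c_0$. The second includes all open subsets of $\ell^1$ and of $C[0,1]$, although these spaces have no differentiable bump functions \cite{BF}. It also includes the space $C(K,N)$ of continuous maps from a compact metric space $K$ to a smooth submanifold $N\subseteq\R^n$. Indeed, composition with the projection of a tubular neighbourhood onto $N$ is a smooth retraction from an open subset of $C(K,\R^n)$.
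\end{example}

\section{Rough paths on manifolds}

\subsection{Introduction and motivation}

Let $\gamma\ge1$ and $\gamma>p-1$. A \emph{rough path on $M$} over $[0,T]$ is given by a continuous path $y$ in $M$, a finite partition of $[0,T]$, and the following data for each interval $I$ of the partition: a chart $\phi$ whose domain contains $y(I)$, and a classical rough path over $I$ with trace $\phi\circ y$. Two such collections over the same $y$ are identified if, where their intervals overlap, they are related by pushforward under the transition maps. This is the chartwise notion of \cite{BL}, with one derivative less. Its trace is compact. By Proposition \ref{push}, locally Lip-$\gamma$ maps between manifolds push such paths forward functorially.

A rough path $Y$ on $M$ thus gives a rule $\psi\mapsto\psi_*Y$ on test maps. In the language of \cite{CLL} this rule integrates the exact forms $d\psi$. We want to recognise the rules that arise in this way. Compatibility with linear maps is not enough: the rule that sends $\psi$ to the straight line from $\psi(x)$ to $\psi(x')$ has that property. We show that the product rule is the only thing missing.

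\subsection{Definition and main results}

For Banach spaces $W,W'$ define the \emph{product map}
\[
\mu:\R\times W\times W'\to W\times W',\qquad\mu(a,w,w')=(aw,w').
\]

\begin{definition}
Let $\gamma\ge1$. A \emph{rough character} on a Lip-$\gamma$ manifold $M$ is a rule $Z$ that assigns to each test map $\psi:M\to W$ a rough path $Z(\psi)$ in $W$ over $[0,T]$, in such a way that
\begin{description}
\item[(A)] $Z(A\circ\psi)=A_*Z(\psi)$ for every continuous affine map $A$;
\item[(P)] $Z(\mu\circ\psi)=\mu_*Z(\psi)$ for every test map $\psi$ into a space $\R\times W\times W'$.
\end{description}
\end{definition}

Nothing is assumed about how the size of $Z(\psi)$ depends on $\psi$, and no starting point in $M$ is given.

\begin{theorem}\label{main}
Let $p\ge1$, $\gamma\ge1$ and $\gamma>p-1$, and let $M$ be an admissible Lip-$\gamma$ manifold. For every rough character $Z$ on $M$ there is exactly one rough path $Y$ on $M$ such that
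\[
Z(\psi)=\psi_*Y\qquad\text{for all test maps }\psi.
\]
Conversely, every rough path on $M$ defines a rough character by this formula.
\end{theorem}

In the remaining range the correspondence breaks down already in the plane, and so does the change of coordinates.

\begin{theorem}\label{sharp}
Let $p\ge2$ and $1\le\gamma\le p-1$. There are closed paths $x^n$ in $\R^2$ of bounded variation, whose signatures converge in $p$-variation to a rough path $X$, such that:
\begin{enumerate}
\item $X$ is not of the form $Z(\Phi)$ for any rough character $Z$ on any Lip-$\gamma$ manifold and any test map $\Phi$;
\item there is a homeomorphism $\Psi$ of $\R^2$, with $\Psi$ and $\Psi^{-1}$ locally Lip-$\gamma$, for which the signed areas of the loops $\Psi\circ x^n$ are unbounded.
\end{enumerate}
\end{theorem}

The next statement contains the representation theorem of \cite{CLL}; see Remark \ref{compare}.

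\begin{corollary}\label{compact}
Let $\gamma\geq1$ and $\gamma>p-1$, let $M$ be a uniform Lip-$\gamma$ manifold, and let $x\in M$. Suppose that $Z(\psi)$ is defined only for compactly supported test maps, starts at $\psi(x)$, and satisfies (P) and the linear case of (A). Suppose also that the traces of $Z(b)$, for real valued $b$ of Lip-$\gamma$ norm at most one, are equicontinuous. Then there is exactly one rough path $Y$ on $M$ with $Z(\psi)=\psi_*Y$ for all compactly supported $\psi$.
\end{corollary}

We first derive the chain rule from (A) and (P), and then prove these three statements. The section ends with two examples concerning the hypotheses.

\subsection{From the product rule to the chain rule}

Let $Z$ be a rough character, and write $\chi_t(\psi)$ for the position of the trace of $Z(\psi)$ at time $t$. By (A) and (P), $\chi_t$ is linear, $\chi_t(1)=1$, and $\chi_t(a\psi)=\chi_t(a)\chi_t(\psi)$ for real valued $a$.

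Call a map \emph{elementary} if it is a finite composition of continuous affine maps and product maps. Then
\begin{equation}\label{elem}
Z(F\circ\psi)=F_*Z(\psi)\qquad\text{for elementary }F.
\end{equation}
A vector valued polynomial in finitely many continuous linear functionals is elementary: list the functionals with repetitions, multiply them in pairs, and finish with an affine map.

\begin{lemma}\label{conv}
Let $\gamma\ge1$ and let $Z$ satisfy (A). Let $\psi_n:M\to W$ be a locally bounded sequence of test maps that converges pointwise to a test map $\psi$. Then the rough paths $Z(\psi_n)$ have a common control. Their starting points, and their increments over each interval, converge in norm to those of $Z(\psi)$.
\end{lemma}

\begin{proof}
Consider $\Psi=(\psi,(\psi_n-\psi)_n)$. On a coordinate ball where the norms are bounded, the Taylor remainders of the $\psi_n$ are bounded uniformly in $n$. So $\Psi$ is a test map into $W\times\ell^\infty(W)$. Its values lie in the closed subspace $W\times c_0(W)$. So do the values of its derivatives, which are limits of difference quotients. Hence $\Psi$ is a test map into $W\times c_0(W)$, and $Z(\Psi)$ is a rough path in that space.

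On $W\times c_0(W)$ define $L_n(w,u)=w+u_n$ and $L(w,u)=w$. By (A), $Z(\psi_n)^j=L_n^{\otimes j}Z(\Psi)^j$ and $Z(\psi)^j=L^{\otimes j}Z(\Psi)^j$, and similarly for the starting points. The $L_n$ are uniformly bounded, which gives the common control. They converge strongly to $L$. Since finite sums of elementary tensors are dense, $L_n^{\otimes j}\to L^{\otimes j}$ strongly as well.
\end{proof}

\begin{proposition}\label{chain}
Let $\gamma\ge1$ and $\gamma>p-1$, and let $Z$ be a rough character on any Lip-$\gamma$ manifold $M$. Let $O$ be open in a separable Banach space $V$ with the bounded approximation property, and let $\Phi:M\to O$ be a test map. Then the trace of $Z(\Phi)$ lies in $\Phi(M)$, and
\[
Z(f\circ\Phi)=f_*Z(\Phi)
\]
for every locally Lip-$\gamma$ map $f$ from $O$ to a Banach space $W$.
\end{proposition}

\begin{proof}
\underline{Step 1: the trace.} Choose $\ell_j\in V^*$ that separate points and satisfy $\sum|\ell_j|^2<\infty$. Put $z=\chi_t(\Phi)$ and $q=\sum_j\ell_j(\Phi-z)^2$. The partial sums form a locally bounded sequence, and $\chi_t$ vanishes on each of them. By Lemma \ref{conv}, $\chi_t(q)=0$. If $q$ had no zero, then $1/q$ would be a test map and $1=\chi_t(q)\chi_t(1/q)=0$. So $z\in\Phi(M)$.

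\underline{Step 2: approximation.} We construct elementary maps $f_n$ that are locally bounded on $O$ and converge there pointwise to $f$. Let $T_n$ be finite rank operators of norm at most $\lambda$, where $\lambda\geq1$, that converge strongly to the identity. Let $H_n$ be the range of $T_n$, and let
\[
C_n=\{h\in H_n:\ |h|\le n,\ B(h,1/n)\subseteq O\}.
\]
This set is compact. Convolve $f|_{O\cap H_n}$ with a smooth probability density on $H_n$ supported in the ball of radius $1/(2n)$. The result $\tilde f_n$ is smooth near $C_n$. By Weierstrass' theorem there is a polynomial $q_n:H_n\to W$ whose derivatives of orders $0,\dots,k+1$ are within $1/n$ of those of $\tilde f_n$ on $C_n$, in the norms induced by $V$. Put $f_n=q_n\circ T_n$.

Given $e\in O$, choose $\delta$ so that $f$ is Lip-$\gamma$ on $B(e,3\delta)\subseteq O$. For large $n$ the operator $T_n$ maps $B(e,\delta/\lambda)$ into the convex set $B(e,2\delta)\cap H_n$, and this set lies in $C_n$. On it, the Lip-$\gamma$ norm of $\tilde f_n$ is at most that of $f$ on $B(e,3\delta)$, and $\tilde f_n-f=O(1/n)$. So the $f_n$ are bounded in Lip-$\gamma$ on $B(e,\delta/\lambda)$, and $f_n(e)\to f(e)$.

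\underline{Step 3: the limit.} By (\ref{elem}), $Z(f_n\circ\Phi)=(f_n)_*Z(\Phi)$. Lemma \ref{conv}, applied to $Z$, shows that the left side tends to $Z(f\circ\Phi)$. The rule $h\mapsto h_*Z(\Phi)$ on the manifold $O$ also satisfies (A). So the same lemma shows that the right side tends to $f_*Z(\Phi)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

The converse statement is the functoriality of the pushforward. Let $Z$ be a rough character. The range of an injective test map spans a separable space, and such a space injects linearly into $\ell^2$. So we may fix an injective test map $\iota:M\to\ell^2$. By Proposition \ref{chain} there is for each $t$ a unique point $y_t\in M$ with $\iota(y_t)=\chi_t(\iota)$.

\underline{Step 1: $\chi_t$ is evaluation at $y_t$.} The function $q=|\iota-\iota(y_t)|^2$ vanishes only at $y_t$, and $\chi_t(q)=0$ by Proposition \ref{chain}. If a test map $h$ vanishes near $y_t$, then $h/q$ is a test map, and so $\chi_t(h)=\chi_t(q)\chi_t(h/q)=0$.

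Take $\Phi$ and $\rho$ as in Definition \ref{adm} for the point $y_t$, and let $\psi$ be any test map. The maps $(\iota,\psi)$ and $(\iota,\psi)\circ\rho\circ\Phi$ agree near $y_t$, so $\chi_t$ takes the same value on both. By Proposition \ref{chain} this value is $(\iota,\psi)(y')$, where $y'=\rho(\chi_t(\Phi))$. The first component shows that $y'=y_t$. The second then shows that $\chi_t(\psi)=\psi(y_t)$.

\underline{Step 2: $y$ is continuous.} By Step 1, $t\mapsto\psi(y_t)$ is continuous for every test map $\psi$. Let $t_n\to t$, and keep $\Phi$, $\rho$ and $q$ as above. Then $\rho\Phi(y_{t_n})\to y_t$. So it is enough to show that $\rho\Phi(y_{t_n})=y_{t_n}$ for large $n$.

Suppose that this fails along a subsequence. The map $h=\iota-\iota\circ\rho\circ\Phi$ vanishes near $y_t$, but not at the points $y_{t_n}$. The numbers $s_n=q(y_{t_n})$ are positive and tend to zero, and we may assume that they decrease strictly. Choose a smooth function $G$ on $(0,\infty)$ with $G(s_n)=1/|h(y_{t_n})|$. Then $\psi=(G\circ q)h$, extended by zero at $y_t$, is a test map. It satisfies $|\psi(y_{t_n})|=1$ and $\psi(y_t)=0$, which is a contradiction.

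\underline{Step 3: $Z$ is local.} Let $I$ be a compact interval, and let $\psi$ and $\psi'$ agree on a neighbourhood of $y(I)$. We claim that $Z(\psi)=Z(\psi')$ over $I$.

The set $\iota(y(I))$ is compact, and every closed subset of $\ell^2$ is the zero set of a smooth function. (Cover the complement by countably many open balls, and add up small multiples of bump functions that are positive exactly on these balls.) Composing with $\iota$ gives a real test map $a$ whose zero set is $y(I)$. Then $u=(\psi'-\psi)/a^{k+1}$ is a test map, and $\psi'=F\circ(a,u,\psi)$ for the elementary map $F(a,u,w)=w+a^{k+1}u$.

By Step 1, the first coordinate of the trace of $Z(a,u,\psi)$ vanishes on $I$. Where that coordinate vanishes, $F$ has the same derivatives up to order $k$ as the projection $(a,u,w)\mapsto w$. The claim now follows from (\ref{elem}) and property 3 of Proposition \ref{push}.

\underline{Step 4: representation.} Fix a time $\tau$ and take $\Phi,\rho$ for the point $y_\tau$. By Step 2 there is a compact interval $I$, a neighbourhood of $\tau$ in $[0,T]$, such that $\rho\circ\Phi$ is the identity near $y(I)$. By Step 3 and Proposition \ref{chain}, every test map $\psi$ satisfies
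\[
Z(\psi)=Z(\psi\circ\rho\circ\Phi)=(\psi\circ\rho)_*Z(\Phi)=\psi_*\big(\rho_*Z(\Phi)\big)\qquad\text{over }I.
\]
Here $\rho_*Z(\Phi)$, restricted to $I$, is a rough path on $M$ with trace $y$. Take a finite partition of $[0,T]$ subordinate to such intervals and concatenate the pieces. This gives $Y$.

If $Y'$ also represents $Z$, then its trace is $y$, because $\iota$ is injective. Over each $I$ we then have $Y'=(\rho\circ\Phi)_*Y'=\rho_*Z(\Phi)$. So $Y'=Y$. \qed

\subsection{Proof of Corollary \ref{compact}}

Suppose that at some time $s$ the trace of every $Z(\psi)$ is at $\psi(y)$, for one point $y\in M$. This holds for $s=0$. The uniform atlas provides a compactly supported function $b$ with $b(y)=1$, whose Lip-$\gamma$ norm is bounded independently of $y$ \cite[Section 3]{CLL}. By equicontinuity there is $h>0$, independent of $s$ and $y$, such that the trace of $Z(b)$ is positive on $I=[s,s+h]\cap[0,T]$.

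Put $G_j(c,w)=w/c^j$ for $c>0$. For an arbitrary test map $\psi$ define
\[
Z_b(\psi)=(G_1)_*Z(b,b\psi)\qquad\text{over }I.
\]
The map $Q(c,w)=(c,cw)$ is a composition of linear maps and a product map, so $Z$ commutes with it. Since $G_1\circ Q$ is the projection onto $w$, we have $Z_b(\psi)=Z(\psi)$ over $I$ for compactly supported $\psi$. Since $G_2\circ Q=G_1$, we have $Z_b(\psi)=(G_2)_*Z(b,b^2\psi)$ for all $\psi$.

If $A$ is affine, then $(b,b\,A\circ\psi)$ is a linear image of $(b,b\psi)$, and (A) for $Z_b$ follows. For (P), let $\psi$ take values in $\R\times W\times W'$ and put $R(c,a,w,w')=(c,aw,cw')$. Then $R\circ(b,b\psi)=(b,b^2\mu\circ\psi)$ and $G_2\circ R=\mu\circ G_1$. As $Z$ commutes with $R$,
\[
Z_b(\mu\circ\psi)=(G_2)_*R_*Z(b,b\psi)=\mu_*Z_b(\psi).
\]
So $Z_b$ is a rough character over $I$, and Theorem \ref{main} represents it by a rough path on $M$. This path starts at $y$, because compactly supported test maps separate points. Our assumption now holds at the right endpoint of $I$, and finitely many steps cover $[0,T]$. Uniqueness follows as in Step 4 above, since $\Phi$ may be taken to have compact support. \qed

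\begin{remark}\label{compare}
Let $\mathcal Z$ be a rough path in the sense of \cite{CLL}, with $\gamma>p$ and starting point $x$. For compactly supported $\psi$, let $Z(\psi)$ be $\mathcal Z(d\psi)$ started at $\psi(x)$. By a partition of unity, $\psi=f\circ\sigma$, where $\sigma:M\to\R^n$ is compactly supported and $f$ is Lip-$\gamma$ on $\R^n$. The first axiom of \cite{CLL} gives $Z(F\circ\psi)=(F\circ f)_*Z(\sigma)=F_*Z(\psi)$ for every polynomial $F$ with $F(0)=0$. The second gives the equicontinuity. So Corollary \ref{compact} applies. Every compactly supported Lip-$(\gamma-1)$ form is a pullback $\sigma^*a$ \cite[Section 4.6]{CLL}, and so $\mathcal Z(\sigma^*a)=\int a\,d(\sigma_*Y)$. This is the representation theorem of that paper.
\end{remark}

\subsection{Proof of Theorem \ref{sharp}}

A locally Lip-$(p-1)$ map is locally Lip-$\gamma$ for smaller $\gamma$, with the corresponding bounds. So it is enough to carry out the constructions below with $\gamma=p-1$. Then $k\le\kappa-1$.

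Call a path of bounded variation in $\R^2$ \emph{null} if its signature is trivial up to level $\kappa$. A null path is closed, and the integral of $P\,dx^1$ along it vanishes for every polynomial $P$ of degree at most $k$. Let $\|\cdot\|$ be the Carnot--Carath\'eodory norm of a signature truncated at level $\kappa$, that is, the least length of a path with that truncated signature. It is homogeneous and subadditive, and it is equivalent to $\max_{j\le\kappa}|X^j|^{1/j}$ \cite[Chapter 7]{FV}.

\begin{lemma}\label{loops}
There is a constant $C$ with the following property. For every integer $J\ge1$ there are a null path $x$ from the origin and a smooth compactly supported function $f$ on $\R^2$ such that
\[
\sup_{\mathcal D}\sum_{[s,t]\in\mathcal D}\|S(x)_{s,t}\|^p\le C,\qquad\|f\|_{\mathrm{Lip}\text{-}\gamma}\le C,\qquad\int f(x)\,dx^1\ge J .
\]
\end{lemma}

\begin{proof}
\underline{Step 1: one loop.} Let $\ell_0$ be the horizontal unit segment and $e$ the vertical one. Let $\ell_{j+1}$ be the concatenation $e\,\ell_j\,e^{-1}\ell_j^{-1}$. Then $\ell_\kappa$ is null, since the truncated signatures form a nilpotent group of step $\kappa$. The measures $\nu_j(f)=\int_{\ell_j}f\,dx^1$ satisfy $\nu_{j+1}=\tau\nu_j-\nu_j$, where $\tau$ is the vertical unit translation. They have compact support, so none of them vanishes. Rescale $\ell_\kappa$ to a loop $\ell$ of length one from the origin, parametrised by arc length. Fix a smooth $f_0$, supported in $B(0,1)$, with $\int_\ell f_0\,dx^1=3$.

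Choose an integer $K\ge2$ with $K^{p-1}\ge J$. Let $z_i=\ell(i/K)$ for $1\le i<K$, and let $\Sigma$ be the set of these points. Let $P_z$ be the Taylor polynomial of $f_0$ at $z$ of degree $k$. Let $\zeta$ be smooth, equal to one on $B(0,1)$ and supported in $B(0,2)$. Put
\[
f_1=f_0-\sum_{z\in\Sigma}\zeta\Big(\frac{\cdot-z}{r}\Big)(f_0-P_z).
\]
Take $r<1/4$ so small that the balls $B(z,2r)$ are disjoint and $\int_\ell f_1\,dx^1\ge2$. Then $f_1$ is supported in $B(0,1)$ and equals $P_z$ on $B(z,r)$. By Taylor's formula, its derivatives of order at most $k+1$ are bounded by a constant $C_0$ that does not depend on $K$ or $r$.

\underline{Step 2: the recursion.} Choose an integer $m$ so large that the number $\varepsilon$ defined by $(K-1)m\varepsilon^p=1$ satisfies $\varepsilon\le r/2$, $\varepsilon\le1/(2K)$ and $2C_0\varepsilon^\gamma\le1$. Put $x^{(1)}=\ell$. The path $x^{(j+1)}$ follows the $K$ arcs of $\ell$, but at each $z_i$ it pauses to run $m$ times through the copy $z_i+\varepsilon x^{(j)}$. Put
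\[
f_{j+1}=f_1+\sum_{z\in\Sigma}\varepsilon^\gamma f_j\Big(\frac{\cdot-z}{\varepsilon}\Big).
\]
By induction, $x^{(j)}$ is null and stays in $B(0,1)$, and $f_j$ is supported in $B(0,1)$.

We can write $f_j=\sum_{i<j}h_i$, where $h_i$ is a sum of disjointly supported translates of $\varepsilon^{i\gamma}f_1(\cdot/\varepsilon^i)$. So $|D^nh_i|\le C_0\varepsilon^{i(\gamma-n)}$ for $n\le k+1$. Summing over $i$ bounds the derivatives of $f_j$ of order at most $k$, and gives $|f_j|\le2C_0$. If $\alpha=\gamma-k<1$, then
\[
|D^kf_j(a)-D^kf_j(b)|\le C_0\sum_i\min\big(2\varepsilon^{i\alpha},\varepsilon^{i(\alpha-1)}|a-b|\big)\le C|a-b|^\alpha .
\]
If $\gamma=k+1$, then $D^{k+1}f_1$ vanishes on the balls that support the other terms of $f_{j+1}$. So $|D^{k+1}f_j|\le C_0$ by induction. In both cases the Lip-$\gamma$ norm of $f_j$ is bounded independently of $j$ and $J$.

Let $I_j$ be the integral of $f_j\,dx^1$ along $x^{(j)}$, so that $I_1\ge2$. The arcs of $\ell$ contribute at least $2-2C_0\varepsilon^\gamma\ge1$ to $I_{j+1}$. Along each small copy $f_1$ is a polynomial of degree at most $k$, so it contributes nothing. The copy therefore contributes $\varepsilon^{\gamma+1}I_j=\varepsilon^pI_j$. There are $(K-1)m=\varepsilon^{-p}$ copies. Hence $I_{j+1}\ge1+I_j$, and $I_J\ge J$.

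\underline{Step 3: the variation.} Run $x^{(1)}$ at unit speed. In $x^{(j+1)}$, run each arc at constant speed in time $K^{-p}$, and run each copy as $x^{(j)}$ with time scaled by $\varepsilon^p$. The durations satisfy $T_1=1$ and $T_{j+1}=K^{1-p}+T_j$. So $1\le T_j\le2$ for $j\le J$, and each pause lasts at least $1/K$. We claim that $X=S(x^{(j)})$ satisfies
\begin{equation}\label{holder}
\|X_{s,t}\|\le8|t-s|^{1/p}.
\end{equation}
Together with $T_J\le2$, this will complete the proof. For $j=1$ the bound holds with constant one, so let $j\ge2$.

Let $L(s,t)$ be the length of the part of $\ell$ that is traversed during $[s,t]$. If $[s,t]$ contains no complete pause, it overlaps at most one arc, and $L\le\min(K^{-1},K^{p-1}|t-s|)\le|t-s|^{1/p}$. If it contains exactly $n\ge1$ complete pauses, then $L\le2n/K\le2(n/K)^{1/p}$. In either case $L(s,t)\le2|t-s|^{1/p}$.

Complete copies are null, so they do not affect the truncated signature. By induction on $j$ this gives $\|X_{0,t}\|\le2$, and hence $\|X_{0,t}\|\le L(0,t)+2\varepsilon$. During the first arc the term $2\varepsilon$ is absent. After it we have $2\varepsilon\le1/K\le t^{1/p}$. Thus $\|X_{0,t}\|\le3t^{1/p}$. In the same way $\|X_{t,T_j}\|\le3(T_j-t)^{1/p}$. These two bounds are invariant under our rescaling, so they also hold for each copy.

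If $s$ and $t$ lie in the same copy, (\ref{holder}) follows by induction and scaling. Otherwise $[s,t]$ splits into at most three parts: the end of one copy, a stretch made of arcs and complete copies, and the beginning of another copy. These contribute at most $3$, $2$ and $3$ times $|t-s|^{1/p}$.
\end{proof}

We now prove the theorem. Apply Lemma \ref{loops} with $J\ge n2^{np}$. Replace the path $x$ by $2^{-n}x$, and the function $f$ by $g_n=2^{-n\gamma}f(2^n\,\cdot)$. We obtain a null loop of $p$-variation $O(2^{-n})$, along which $\int g_n\,dx^1\ge n$. The Lip-$\gamma$ norms of the $g_n$ are bounded.

Run the $n$th loop during $I_n=[1-2^{1-n},1-2^{-n}]$. Let $x^n$ consist of the first $n$ loops and then stay at the origin. The loops are null, so the truncated signatures $S(x^n)_{0,t}$ are uniformly bounded. For the same reason $S(x^n)_{0,t}$ and $S(x^{n-1})_{0,t}$ differ only for $t$ in the interior of $I_n$. In any partition, at most two intervals have exactly one endpoint there. It follows that the $p$-variation distance between $S(x^n)$ and $S(x^{n-1})$ is $O(2^{-n})$. So $S(x^n)$ converges to a rough path $X$, which over $I_n$ is the signature of the $n$th loop.

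Suppose that $X=Z(\Phi)$. Choose polynomials $q_n$ so close to $g_n$ in $C^{k+1}(B(0,n))$ that they form a locally bounded sequence and $\int_{I_n}q_n\,dx^1\ge n-1$. The test maps $\psi_n=(n^{-1/2}q_n\circ\Phi,\Phi^1)$ are locally bounded and converge pointwise to $(0,\Phi^1)$. By Lemma \ref{conv} the second levels of $Z(\psi_n)$ are uniformly bounded. But by (\ref{elem}), and because the loop is closed, one component of $Z(\psi_n)^2$ over $I_n$ equals $n^{-1/2}\int_{I_n}q_n\,dx^1$. This tends to infinity, and the contradiction proves the first assertion.

For the second, let $\Lambda_n(f)$ be the integral of $f\,dx^1$ along $x^n$. Since $(\Lambda_n-\Lambda_{n-1})(g_n)\ge n$, the functionals $\Lambda_n$ are unbounded on the Banach space of Lip-$\gamma$ functions on $\R^2$. By the Banach--Steinhaus theorem there is an $f$ in that space for which $\Lambda_n(f)$ is unbounded. For small $\delta>0$ the map $\Psi(u,v)=(u,v+\delta f(u,v))$ is a small Lipschitz perturbation of the identity. So it is a homeomorphism with a locally Lip-$\gamma$ inverse. Up to sign, $\Psi\circ x^n$ encloses the area $\delta\Lambda_n(f)$. \qed

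\subsection{Two examples}

Theorem \ref{main} uses infinite dimensional targets and an approximation property. Neither can simply be dropped.

Let $p>2$ and let $M=E$ be a Banach space. Suppose that $\Delta$ assigns a vector $\Delta\psi\in W$ to each test map $\psi:E\to W$. Suppose that it commutes with continuous linear maps, vanishes on affine maps, and satisfies
\[
\Delta(a\psi)=a(0)\Delta\psi+(\Delta a)\psi(0).
\]
Fix $e\ne0$ in $E$. Let $Z(\psi)$ be the pure area rough path at the point $\psi(0)$ given by
\[
Z(\psi)_{s,t}=\exp\big((t-s)[\Delta\psi,D\psi(0)e]\big).
\]
A smooth map $F$ pushes the path $\exp((t-s)[v,w])$ at $z$ forward to the path $\exp((t-s)[DF(z)v,DF(z)w])$. This is because the functional $\Xi$ of Proposition \ref{push} differs from the latter by $O(|t-s|^2)$. So $Z$ satisfies (A) and (P).

Now $Z(\mathrm{id})$ is trivial. If $Z$ were represented by a rough path, every $Z(\psi)$ would be trivial too. But $Z(a,\ell)$ has non-zero area when $\Delta a\ne0$ and $\ell\in E^*$ satisfies $\ell(e)=1$. It remains to find such a $\Delta$.

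\begin{example}
Let $E=\R$, let $\gamma>p-1$ be a non-integer, and allow only finite dimensional targets. Let $\Delta\psi$ be the limit along a free ultrafilter of $n^\gamma(\psi-P)(1/n)$, where $P$ is the Taylor polynomial of $\psi$ at $0$ of degree $k$. This is a point derivation of the kind studied by Sherbert \cite{Sh}, and it takes the value one on $|x|^\gamma$. So Theorem \ref{main} fails for finite dimensional targets, even on the line and even with a uniform bound.
\end{example}

\begin{example}
Let $G$ be a separable reflexive space without the approximation property. There are $x_n\in G$ and $x_n^*\in G^*$ with $\sum|x_n||x_n^*|<\infty$, with $\sum x_n^*(x)x_n=0$ for all $x$, and with $\sum x_n^*(x_n)=1$ \cite[Sections 1.e and 2.d]{LT}. Let $E=G\times G^*$ and $\gamma>\max(2,p-1)$, and put
\[
\Delta\psi=\sum_nD^2\psi(0)\big((x_n,0),(0,x_n^*)\big).
\]
The cross terms in $\Delta(a\psi)$ vanish, because $\sum x_n^*(x)x_n=0$ and $\sum x^*(x_n)x_n^*=0$ for all $x$ and $x^*$. On the function $(x,x^*)\mapsto x^*(x)$ the value of $\Delta$ is one. So Theorem \ref{main} fails for $M=E$, which satisfies all of Definition \ref{adm} except the approximation property.
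\end{example}

\section{Rough differential equations on a manifold}

In this section $\gamma>\max(1,p-1)$, and $N$ and $M$ are Lip-$\gamma$ manifolds modelled on arbitrary Banach spaces. The signal lives on $N$ and the response on $M$. When the manifolds are admissible, Theorem \ref{main} allows the signal to be given as a rough character.

\subsection{Definition of a solution via the connection}

A Banach space valued one form $\alpha$ is \emph{integrable} if, near each point, $\alpha=\xi^*a$ for a locally Lip-$\gamma$ map $\xi$ into a Banach space and a Lip-$\gamma'$ form $a$ with $\gamma'>p-1$. For a rough path $Y$ we define $\int\alpha\,dY$ locally as $\int a\,d(\xi_*Y)$. Suppose that paths $y^n$ of bounded variation converge to $Y$ in a chart. By Proposition \ref{push} and (R3), $\int\alpha\,dY$ is then the limit of the signatures of $\int\alpha(y^n)dy^n$. So it does not depend on $\xi$ or $a$. When $\gamma>p$, every Lip-$(\gamma-1)$ form is integrable.

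Let $g(x,y):T_xN\to T_yM$ be a continuous field of linear maps. As in \cite{CLL}, we regard it as a connection $\Gamma$ on $N\times M$ and put $\alpha^\Gamma(\dot x,\dot y)=\alpha(\dot x,g(x,y)\dot x)$.

\begin{definition}
Let $X$ be a rough path on $N$ from $x_0$. A \emph{solution} of (\ref{rde}) from $y_0$ is a rough path $Y$ on $N\times M$ that starts at $(x_0,y_0)$, projects to $X$, and satisfies
\[
\int\alpha\,dY=\int\alpha^\Gamma dY
\]
whenever $\alpha$ and $\alpha^\Gamma$ are integrable on an open set, over every interval on which the trace of $Y$ lies in that set.
\end{definition}

In the setting of \cite{CLL} this is the definition given there, by Corollary \ref{compact} and the use of cut-off functions. Let $E$ denote the model space of $M$.

\begin{definition}
Let $\beta>p$. The connection is \emph{$\beta$-regular} if each $x\in N$ has a neighbourhood $U$, a locally Lip-$\gamma$ map $\xi$ from $U$ to a Banach space $V$, and constants $\delta,C>0$ with the following property. For every $y\in M$ there are a chart $\eta$ centred at $y$, with image $B(0,\delta)$, and a map $F:B(\xi(x),\delta)\times B(0,\delta)\to L(V,E)$ of Lip-$\beta$ norm at most $C$, such that
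\[
d\eta\circ g=F(\xi,\eta)\circ d\xi
\]
wherever the right side is defined.
\end{definition}

\begin{example}\label{mixed}
The hypothesis of the existence theorem in \cite{CLL} is the case where $\xi$ is a chart and $\beta=\gamma>p$. Other choices of $\xi$ require less regularity in $x$.

Fix a chart $\phi$ on $N$, and charts $\eta$ with image $B(0,\delta)$ centred at the points of $M$. Let $g_\eta$ be the expression of $g$ in the charts $\phi$ and $\eta$. Let $\mathcal B$ be the Banach space of operator valued Lip-$\beta$ functions on $B(0,\delta)$. Suppose that $x\mapsto g_\eta(x,\cdot)$ is Lip-$\gamma$ with values in $\mathcal B$, uniformly in $\eta$. Then $\xi=(\phi,(g_\eta)_\eta)$ is a Lip-$\gamma$ map whose second component lies in $\ell^\infty(\mathcal B)$. We may take
\[
F\big((v,(G_{\eta'})_{\eta'}),y\big)(\dot v,\dot G)=G_\eta(y)\dot v,
\]
which is linear in $G$ and Lip-$\beta$ in $y$. So if this holds near each point of $N$, the connection is $\beta$-regular with only $\gamma>\max(1,p-1)$ derivatives in $x$.
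\end{example}

\subsection{Existence and uniqueness}

\begin{theorem}\label{rdethm}
Let $\gamma>\max(1,p-1)$ and $\beta>p$, and let $g$ be $\beta$-regular. For every rough path $X$ on $N$ over $[0,T]$ and every $y_0\in M$, equation (\ref{rde}) has exactly one solution over $[0,T]$.
\end{theorem}

\begin{proof}
After shrinking $U$ and enlarging $V$, we may assume that a chart $\phi$ on $U$ is one component of $\xi$, and that $\xi(U)\subseteq B(\xi(x),\delta/2)$. Finitely many such sets $U$ cover the trace of $X$. Since controls are uniformly continuous, there is $h>0$ with the following property. Over any interval $I$ of length at most $h$, the trace of $X$ lies in one of these sets, and the $p$-variation of $\xi_*X$ is below the threshold that (R4) gives for $\delta/2$ and $C$.

Fix such an interval and a point $y\in M$, with its chart $\eta$ and map $F$. Choose paths $x^n$ of bounded variation in the chart $\phi$ that converge to $X$ over $I$ and have the same starting point. By Proposition \ref{push}, $S(\xi\circ x^n)\to\xi_*X$. For large $n$, let $y^n$ solve
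\[
dy^n=F(\xi(x^n),y^n)\,d\xi(x^n)
\]
from $0$. By (R4) the signatures of $(\xi\circ x^n,y^n)$ converge. As $\phi$ is a component of $\xi$, so do those of $(x^n,y^n)$. Their limit is a rough path $Y$ on $N\times M$ that projects to $X$.

Each approximating path satisfies $dy^n=g(x^n,y^n)dx^n$ in the Stieltjes sense. So $\alpha$ and $\alpha^\Gamma$ have the same integral along it. When both forms are integrable we may pass to the limit, and so $Y$ is a solution over $I$. The length $h$ does not depend on $y$. Concatenating finitely many such solutions gives a solution over $[0,T]$.

For uniqueness, let two solutions agree up to a time $s<T$. Choose $\xi$, $\eta$ and $F$ at their common position. On a short interval after $s$, both traces lie in the domain of $\alpha=(d\xi,d\eta)$. The form $\alpha^\Gamma$ is the pullback of $(dv,F(v,y)dv)$ by $(\xi,\eta)$, so $\alpha$ and $\alpha^\Gamma$ are both integrable. The images of the two solutions under $(\xi,\eta)$ therefore satisfy the fixed point equation in (R4), with the same driver $\xi_*X$. Hence they coincide. Since $\xi$ contains a chart, the solutions agree beyond $s$. The set of $s$ for which they agree on $[0,s]$ is closed, so they agree on $[0,T]$.
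\end{proof}

\section{Perspectives}

Theorems \ref{main} and \ref{sharp} settle the range of exponents for all $p\ge1$ and $\gamma\ge1$, and in finite dimensions no further condition on the manifold is needed. In infinite dimensions the result falls short of the cleanest possible statement. One would like to assume only that the model space has the bounded approximation property, and that test maps separate points and provide local coordinates. Definition \ref{adm} asks in addition for the map $\rho$, and we do not know whether this is necessary. The first case we cannot decide is a split submanifold of $\ell^1$ that is not known to be a smooth neighbourhood retract. We have also not treated Whitney jets on arbitrary closed sets, which \cite{CLL} proposes as a possible setting for the infinite dimensional theory.

\end{document}
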